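\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\T{\mathbb{T}}
\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cN{\mathcal{N}}\def\cZ{\mathcal{Z}}
\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}\def\cQ{\mathcal{Q}}\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}\def\sA{\mathsf{A}}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}\Large\bf
The Energy-Momentum Spectrum\\
of Weakly Interacting Electrons\\ in Dirac and Weyl Semimetals
\end{center}
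\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quotation}
\small{\bf Abstract.}
We determine, up to constant factors, the lower edge of the energy-momentum
spectrum of weakly interacting lattice electrons whose bands meet conically at
finitely many nodes, in any dimension $d\ge2$. The half-filled Hubbard models on
the honeycomb lattice and on the hyper-cubic lattice with flux $\pi$ are
included. On a torus of side $L$ whose momentum grid avoids the nodes, the ground
state is unique. The least excitation energy at total momentum $K$, taken over the
whole Fock space, is comparable to $1/L$ plus the distance from $K$ to the finite
group generated by the nodes. The allowed coupling is independent of $L$. In
particular the finite-size gap is of order $1/L$, and the infinite-volume spectrum
obeys a linear lower bound. The finite-volume bounds extend to Weyl semimetals
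with tuned nodes. We interpolate lattice translations holomorphically, bound the
interpolated correlation functions by a multi-scale integration, and apply the
Schwarz lemma.
\end{quotation}

\tableofcontents

\section{Lattice semimetals and the main results}

\subsection{Introduction}
How little energy can an excitation of given total momentum have? This question
underlies Landau's criterion for frictionless motion, and it has to be answered
before one can say that a lattice system has a relativistic low-energy spectrum.
Trial states give upper bounds. A lower bound must hold for all states, including
those made of arbitrarily many soft particles, and in gapless interacting systems
it is rarely known uniformly in the volume. The problem and the related conjectures
are discussed in \cite{CDZ} for bosons and in \cite{DMN} for fermions. Apart from
exactly solvable models, the most detailed answers concern scaling limits of Bose
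gases (\cite{S}, \cite{BBCS}).

For lattice fermions at fixed weak coupling there are two lines of earlier work.
If the free system has a gap, the gap survives the interaction. This was proved by
Hastings \cite{H}, by De Roeck and Salmhofer \cite{DS} and by Koma \cite{Ko}. The
coupling allowed by these theorems tends to zero with the gap. For a semimetal,
whose free gap is of order $1/L$, they say nothing at fixed coupling and large $L$.
Similarly, the gap obtained recently from a Lee--Yang theorem in \cite{RMZT} is
proportional to an external field. Lieb's theorem \cite{L1} gives uniqueness of the
ground state of the half-filled Hubbard model, but no estimate of the gap.

The second line treats semimetals directly by renormalization group methods.
Giuliani and Mastropietro \cite{GM} constructed the zero-temperature Schwinger
functions of the honeycomb Hubbard model, and its conductivity was computed in
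\cite{GMP}. Kashima proved analyticity of the zero-temperature free energy density
on the square lattice with flux $\pi$ in \cite{K1}, and in all dimensions $d\ge2$
in \cite{K2}. Weyl semimetals were constructed in \cite{M}. The decay estimates of
such constructions are power laws, or stretched exponentials on a single scale.
They leave room for excitations of nearly zero energy at every momentum, provided
these have very small spectral weight. To our knowledge, no lower bound on the
energy at given momentum was known for any of these interacting models.

In this paper we prove such a bound, together with an upper bound of the same order.
What is needed is decay like $e^{-c|K|t}$ in imaginary time for every correlation
function of total momentum $K$. The usual tree estimates do not give this, because
$K$ can be shared by many soft lines which are hidden inside determinants. In the
continuum one could use a complex shear $x\mapsto x+ivt$. On a lattice momentum is
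conserved only modulo $2\pi$, and this shear is not a symmetry.

We therefore use only the shears which are exact. Translating everything after a
given time by a lattice vector $a$ multiplies a correlation function of momentum $K$
by a phase $e^{\pm iK\cdot a}$. We connect this operation to the identity by a complex
parameter, and we do so independently at many times. For non-integer parameters
the theory has no physical meaning. We are thus free to add time-dependent
counterterms, and they allow us to bound the correlation function uniformly on a
polydisc. A bounded holomorphic function whose values at two points differ by a
phase cannot be close to its supremum there. Each of the chosen times therefore
contributes a factor smaller than $1$, and their product is the required decay.

The power counting is that of \cite{GM}. The use of sublattice and point symmetries
to keep the nodes in place follows \cite{GM} and \cite{K2}. Deducing a gap from
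convergent Euclidean expansions follows \cite{DS}. Expanding around the full
two-point function is the skeleton expansion of \cite{LW}. The analytic tools we
quote are the fermionic tree formula and the determinant bound of \cite{PS}.

The remainder of this section gives the definitions, examples and statements.
Section \ref{sec_form} introduces the sheared covariances. Section \ref{sec_RG}
contains the multi-scale integration and the estimate of the Dyson series. The
theorems are proved in Section \ref{sec_end}. Appendix \ref{app_tree} derives the
single-scale estimate, and Appendix \ref{app_schwarz} the form of the Schwarz lemma
that we use.

\subsection{Hamiltonians}\label{subsec_ham}
Let $d\ge2$, $\Lambda:=(\Z/L\Z)^d$, $\T^d:=(\R/2\pi\Z)^d$ and
$\Lambda^*:=(2\pi/L)\Lambda\subset\T^d$. Let $\cB$ be a finite set of orbitals, which
includes the spin. On the Fock space over $\ell^2(\Lambda\times\cB)$ we have
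annihilation operators $c_{x\alpha}$, extended periodically to $x\in\Z^d$, and
$\hat c_{k\alpha}:=L^{-d/2}\sum_{x\in\Lambda}e^{-ik\cdot x}c_{x\alpha}$.
Let $h$ be a finitely supported function from $\Z^d$ to the $\cB\times\cB$ matrices,
with $h(-u)=h(u)^*$. Set
$$
\cE(k):=\sum_{u\in\Z^d}e^{-ik\cdot u}h(u),\qquad
H_0:=\sum_{k\in\Lambda^*}\hat c_k^*\,\cE(k)\,\hat c_k .
$$

For a product of creation and annihilation operators, let $\sA(\cdots)$ be its
signed average over all orderings of the factors. Let $v$ be a translation
invariant function of finite range on $(\Z^d\times\cB)^4$ with
$v(X_1,X_2,X_3,X_4)=\overline{v(X_4,X_3,X_2,X_1)}$. Set
$$
V:=\sum v(X_1,X_2,X_3,X_4)\,\sA(c_{X_1}^*c_{X_2}^*c_{X_3}c_{X_4}),\qquad
H:=H_0+UV,
$$
where the site of $X_1$ runs over one period and the other sites run over $\Z^d$.
We use the following conditions.
\begin{enumerate}[(i)]
\item There is a non-empty finite set $\cN\subset\T^d$ of points with coordinates
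in $2\pi\mathbb Q$, called nodes, and a constant $v_0>0$ such that
$$
\cE(p)=0\quad(p\in\cN),\qquad |\cE(k)|\ge v_0|k|_\cN\quad(k\in\T^d).
$$
Here $|k|_\cN:=\dist(k,\cN)$ and $|\cE|:=(\cE^2)^{1/2}$.
\item There are signs $s_\alpha\in\{1,-1\}$ $(\alpha\in\cB)$ such that
$h_{\alpha\beta}=0$ if $s_\alpha=s_\beta$, and $v$ vanishes unless the product of the
signs of its four orbitals is $1$.
\item There are $R\in GL(d,\Z)$ and $b_\alpha\in\Z^d$ such that the map
$\sigma(x,\alpha):=(Rx+b_\alpha,\alpha)$ preserves $h_{\alpha\beta}(x-y)$ and $v$.
Every node $p$ satisfies $R^{t}p=p$, and
$e^{ip\cdot(b_\alpha-b_\beta)}\ne1$ whenever $s_\alpha\ne s_\beta$.
\end{enumerate}

Let $\cZ$ be the finite subgroup of $\T^d$ generated by $\cN$. We call $L$
\emph{admissible} if $\Lambda^*\cap\cN=\emptyset$. This is exactly the case in which
$H_0$ has a unique ground state. Since the nodes are rational,
\begin{equation}\label{eq_adm}
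|k|_\cN\ge c/L\qquad(k\in\Lambda^*)
\end{equation}
for admissible $L$. Throughout, $c,C$ denote positive constants which depend only on
$d,\cB,h,v$ and the data in (i)--(iii). They may change from line to line. A
subscript $m$ indicates an additional dependence on a degree $m$.

\subsection{Examples}
\begin{example}[The honeycomb lattice]
For each spin take two orbitals $A,B$ with opposite signs, and
$\cE_{AB}(k)=-(1+e^{-ik_1}+e^{-ik_2})$. This function vanishes only at
$\pm(2\pi/3,-2\pi/3)$, where its real differential is invertible. So (i) holds, and
$L$ is admissible if and only if $3\nmid L$. The rotation by $2\pi/3$ about an $A$
site is given by $Re_1=e_2-e_1$, $Re_2=-e_1$, $b_A=0$, $b_B=-e_1$. It has the
properties required in (iii).
\end{example}

\begin{example}[The hyper-cubic lattice with flux $\pi$]
Give the bond $(y,y+e_j)$ of $(\Z/2L\Z)^d$ the amplitude
$t_j(-1)^{y_1+\dots+y_{j-1}}$ with $t_j>0$. As in \cite{K2}, write $y=2x+b$ and regard
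$b\in\{0,1\}^d$ as an orbital, with sign $(-1)^{b_1+\dots+b_d}$. The hopping
operators in different directions anticommute, so
$$
\cE(k)^2=\sum_{j=1}^dt_j^2|1+e^{ik_j}|^2 .
$$
The only node is $(\pi,\dots,\pi)$, and $L$ is admissible if and only if it is odd.
For such $L$ this is the optimal flux configuration of \cite{L2}. The inversion
$y\mapsto-y$ reads $(x,b)\mapsto(-x-b,b)$ and has the properties required in (iii).
\end{example}

\begin{example}[Interactions]
For $X\neq Y$ we have $\sA(c_X^*c_Xc_Y^*c_Y)=(n_X-\frac12)(n_Y-\frac12)$. On both
lattices above, $V$ can therefore be the Hubbard interaction
$\sum(n_\uparrow-\frac12)(n_\downarrow-\frac12)$. One may add density-density and
spin-spin interactions of finite range which have the symmetries of the lattice.
There is no restriction on their signs.
\end{example}

\begin{example}[A Weyl semimetal]
Let $d=3$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The matrix
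$$
\cE(k)=\sigma_1\sin k_1+\sigma_2\sin k_2+\sigma_3(2-\cos k_1-\cos k_2-\cos k_3)
$$
satisfies (i) with the nodes $(0,0,\pm\pi/2)$. It is covered by Theorem
\ref{thm_tuned} below.
\end{example}

\subsection{The main results}\label{subsec_results}
Suppose that the lowest eigenvalue $E$ of $H$ is simple, with normalized eigenvector
$\Omega$. Let $\mathsf T_x$ be the unitary operators with
$\mathsf T_xc_{y\alpha}\mathsf T_x^*=c_{y+x,\alpha}$ and $\mathsf T_x\Omega=\Omega$.
A vector $\Psi$ has momentum $K\in\Lambda^*$ if $\mathsf T_x\Psi=e^{-iK\cdot x}\Psi$
for all $x$. Define
$$
\omega_L(K):=\min\{\<\Psi,(H-E)\Psi\>\ |\ \|\Psi\|=1,\ \Psi\perp\Omega,\
\Psi\text{ has momentum }K\}.
$$
The particle number and the spin of $\Psi$ are unrestricted.

\begin{theorem}\label{thm_main}
Assume {\rm(i), (ii), (iii)}. There are positive constants $U_0,L_0,c_0,C_0$ such that
the following holds for every $U\in[-U_0,U_0]$ and every admissible $L\ge L_0$.
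\begin{enumerate}
\item The lowest eigenvalue of $H$ on the Fock space is simple.
\item For every $K\in\Lambda^*$,
$$
c_0\Big(\dist(K,\cZ)+\frac1L\Big)\le\omega_L(K)\le
C_0\Big(\dist(K,\cZ)+\frac1L\Big).
$$
\end{enumerate}
In particular the spectral gap of $H$ lies between $c_0/L$ and $C_0/L$.
\end{theorem}

\begin{corollary}\label{cor_cone}
In the situation of Theorem \ref{thm_main}, take any weak$^*$ limit of the ground
states along a sequence of admissible $L\to\infty$. In its GNS representation the
joint spectrum of energy and momentum is contained in
$$
\{(\lambda,K)\in\R\times\T^d\ |\ \lambda\ge c_0\dist(K,\cZ)\}.
$$
\end{corollary}

Without symmetries the interaction can move or destroy the nodes, and a quadratic
term has to be tuned to keep them. Fix $r_0>0$ so small that the balls of radius
$2r_0$ about the nodes are embedded in $\T^d$ and disjoint. Fix a smooth
$\varphi:\R^d\to[0,1]$ which is $1$ for $|k|\le r_0$ and $0$ for $|k|\ge2r_0$. In
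expressions such as $\varphi(k-p)$ we take the shortest representative of $k-p$.

\begin{theorem}\label{thm_tuned}
Assume only {\rm(i)}. There are positive constants $U_0,L_0,c_0,C_0$ and hermitian
matrices $\mu_p(U,L)$ $(p\in\cN)$, real analytic in $U$ and of norm at most $C_0|U|$,
such that the conclusions of Theorem \ref{thm_main} hold for
$$
H_0+UV+\sum_{p\in\cN}\sum_{k\in\Lambda^*}\varphi(k-p)\,\hat c_k^*\,\mu_p(U,L)\,\hat c_k .
$$
\end{theorem}

\begin{remark}
By Corollary \ref{cor_cone}, the spectral function of every local observable vanishes
identically at small momenta $K$ and frequencies below $c_0|K|$. Thus there is no
slow collective mode or bound state, however small its spectral weight. This is
Landau's criterion for small momentum transfer.
\end{remark}

\begin{remark}
We do not identify the best constant $c_0$ near $\cZ$ with the renormalized Fermi
velocity. We also do not treat irrational nodes, or sizes $L$ for which $H_0$ has
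zero modes.
\end{remark}

\section{Sheared Grassmann formulation}\label{sec_form}
From now on $L$ is admissible. Conditions (ii) and (iii) are not used until Section
\ref{sec_end}.

\subsection{Kernels and Grassmann integrals}\label{subsec_kernels}
Let $I:=\Lambda\times\cB\times\R$, with points $\xi=(x,\alpha,\tau)$. Set $M:=400$.
A number $\gamma=c/L$ will be fixed in Subsection \ref{subsec_cov}. For $n\ge0$ define
$$
w_n(\xi_1,\dots,\xi_m):=
\Big(1+M^{-n}\max_{i,j}(|x_i-x_j|+|\tau_i-\tau_j|)\Big)
e^{\gamma\max_{i,j}|\tau_i-\tau_j|},
$$
where $|x-y|$ is the distance on the torus. For $j\ge n$,
\begin{equation}\label{eq_weights}
w_j\le w_n\le M^{j-n}w_j .
\end{equation}

A \emph{kernel} is a complex Radon measure $W$ on $I^m$. We write it as a function,
which may contain delta functions in time. A \emph{majorant} of $W$ is a positive
measure $\overline W\ge|W|$ which is invariant under simultaneous translations in
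$\Lambda\times\R$. Set
$$
\|W\|_n:=\inf_{\overline W}\int 1_{x_1=0,\ 0\le\tau_1<1}\,w_n\,d\overline W .
$$
By invariance it does not matter which argument is pinned. A \emph{covariance} is a
bounded Borel function on $I^2$ of finite norm. For covariances we allow only
majorants which are functions and dominate at every point.

Two-point kernels are multiplied as integral operators, and $\|\cdot\|_n$ is
submultiplicative. When a measure multiplies a function from the left, we represent
it by a Borel density of modulus at most $1$ with respect to a majorant. The product
is then defined at every point. The choice of density has no effect once another
function is attached on the left. For a two-point kernel which is invariant under
spatial translations we write
$$
G(x\alpha\tau,y\beta\tau')=G(x-y;\tau,\tau')_{\alpha\beta}
=\frac1{L^d}\sum_{k\in\Lambda^*}e^{ik\cdot(x-y)}\hat G(k;\tau,\tau')_{\alpha\beta}.
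$$
A covariance $G$ has \emph{determinant bound} $\delta$ if
$$
\big|\det\big(\<u_i,u'_j\>G(\xi_i,\eta_j)\big)_{1\le i,j\le m}\big|\le\delta^{2m}
$$
for all $m$, all $\xi_i,\eta_j\in I$ and all vectors $u_i,u_j'$ in the unit ball of a
Hilbert space.

An \emph{action} is an expression
$$
\cV=\sum_{m\ge1}\int V_m(\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_m)\,
\bar\psi_{\xi_1}\cdots\bar\psi_{\xi_m}\psi_{\eta_1}\cdots\psi_{\eta_m}
$$
in Grassmann variables. Each $V_m$ is antisymmetric in both groups of arguments and is
a formal power series in $U$ without constant term. Only finitely many $m$ occur at
each order. We set $\|\cV\|_{\rho,n}:=\sum_m\rho^{2m}\|V_m\|_n$, where the norm is
taken coefficient by coefficient. This is a power series in $U$, and $\preceq$
denotes the coefficientwise order. We write $V(\psi)$ for the time integral of $V$,
with $\sA(c^*c^*cc)$ replaced by $\bar\psi\bar\psi\psi\psi$.

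Let $d\mu_G$ be the Gaussian integral with
$\int\psi_\xi\bar\psi_\eta\,d\mu_G=G(\xi,\eta)$. The effective action
$$
\Eff_G(\cV)(\psi)=\log\int e^{\cV(\psi+\psi')}d\mu_G(\psi')
$$
is defined as the sum of the connected graphs with external legs. The
\emph{Schwinger functions} of $(G,\cV)$ are the normalized moments of $e^{\cV}d\mu_G$,
defined as sums of graphs without vacuum components. At each order in $U$ these are
finite sums of absolutely convergent integrals. We use three standard identities
between such sums.
\begin{enumerate}[(G1)]
\item $\Eff_{G+G'}=\Eff_{G'}\circ\Eff_G$.
\item If $\Sigma=O(U)$ and $G=\sum_{j\ge0}g(\Sigma g)^j$, then
$(G,\cV-\bar\psi\Sigma\psi)$ and $(g,\cV)$ have the same Schwinger functions.
\item A Schwinger function is a signed sum, over the partitions of its arguments, of
products of truncated functions. Let $W_m$ be the kernels of $\Eff_G(\cV)$. Up to sign,
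the truncated function with $2m$ arguments is $(m!)^2W_m$ with $G$ attached to every
leg, plus $G$ itself if $m=1$.
\end{enumerate}

Let $P_\pm(k)$ be the projections on the positive and negative spectrum of $\cE(k)$.
Let $\theta$ be the step function with $\theta(0)=1/2$. The free covariance $g$ is
given by
$$
\hat g(k;s):=e^{-|s||\cE(k)|}\big(\theta(s)P_+(k)-\theta(-s)P_-(k)\big),
\qquad s=\tau-\tau'.
$$

\begin{lemma}\label{lem_series}
Let $B,B'$ be monomials of the form $\sA(\cdots)$, and let $t>0$. The Taylor series at
$U=0$ of $\<\Omega,B'e^{-t(H-E)}B\Omega\>$ is the Schwinger function of
$(g,-UV(\psi))$ with the fields of $B'$ at time $t$ and those of $B$ at time $0$.
\end{lemma}
\begin{proof}
The ground state $\Omega_0$ of $H_0$ is simple and the Fock space is finite-dimensional.
Hence the ratio
$$
\frac{\<\Omega_0,e^{-(b-t)H}B'e^{-tH}Be^{-bH}\Omega_0\>}{\<\Omega_0,e^{-2bH}\Omega_0\>}
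$$
converges as $b\to\infty$, uniformly for complex $U$ in an $L$-dependent neighborhood
of $0$. For real $U$ the limit is the stated function. By Duhamel's expansion and
Wick's theorem, the Taylor coefficients of the ratio are the stated graphs with all
times restricted to $[-b,b]$. Here two factors $c,c^*$ inside one product
$\sA(\cdots)$ have the contraction $\frac12\<\Omega_0,[c,c^*]\Omega_0\>$, in agreement
with $\theta(0)=1/2$. Since $g$ decays exponentially in time, each graph converges as
$b\to\infty$.
\end{proof}

\subsection{Covariances with a complex shear}\label{subsec_cov}
The vectors $a\in\Z^d$ with $e^{ip\cdot a}=1$ for all nodes $p$ form a sublattice of
finite index. Fix a basis $a_1,\dots,a_d$ of it. The map $K\mapsto(K\cdot a_j)_j$ is a
covering of $\T^d$ with kernel $\cZ$, so
\begin{equation}\label{eq_basis}
\max_j|e^{iK\cdot a_j}-1|\ge c\dist(K,\cZ).
\end{equation}
Let $a$ be one of these basis vectors, let $J\ge1$ be an integer, and let
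$\Delta:=\{z\in\C\ |\ |z|<2\}$. A constant $T\ge2$ is chosen below. No constant will
depend on $J$. For $z\in\Delta^J$ set
\begin{align*}
&\epsilon_j(\tau,\tau'):=1_{\tau\ge jT}-1_{\tau'\ge jT},\\
&F^z(k;\tau,\tau'):=\prod_{j=1}^J
\Big(1+z_j\big(e^{i\epsilon_j(\tau,\tau')k\cdot a}-1\big)\Big),\\
&\hat g^z(k;\tau,\tau'):=F^z(k;\tau,\tau')\,\hat g(k;\tau-\tau').
\end{align*}
Define the shear $\vartheta_j(x,\alpha,\tau):=(x+1_{\tau\ge jT}\,a,\alpha,\tau)$. We call
a family of kernels $W^z$ \emph{covariant} if
\begin{equation}\label{eq_covariant}
W^z|_{z_j=1}(\xi_1,\dots,\xi_m)=W^z|_{z_j=0}(\vartheta_j\xi_1,\dots,\vartheta_j\xi_m)
\end{equation}
for each $j$ and all values of the other variables $z_{j'}\in\Delta$. The family $g^z$
is covariant. The kernel of $V(\psi)$ is instantaneous and translation invariant, so
it is invariant under every $\vartheta_j$.

Next we introduce scales. Put $\varphi_n:=1$ for $n\le0$ and
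$\varphi_n(k):=\sum_{p\in\cN}\varphi(M^{n-1}(k-p))$ for $n\ge1$. For $n\ge0$ put
$$
\chi_n:=\varphi_n-\varphi_{n+1},\qquad\tilde\chi_n:=\varphi_{n-1}-\varphi_{n+2}.
$$
Then $\chi_n\ge0$, $\chi_n\tilde\chi_n=\chi_n$, and $cM^{-n}\le|k|_\cN\le CM^{-n}$ on
$\supp\tilde\chi_n$. Let $n_*$ be the largest $n$ for which $\chi_n$ is not
identically zero on $\Lambda^*$. By \eqref{eq_adm},
\begin{equation}\label{eq_nstar}
\sum_{n=0}^{n_*}\chi_n=1\ \text{ on }\Lambda^*,\qquad M^{n_*}\le CL .
\end{equation}
Let $g_n^z$ and $\tilde g_n^z$ have the Fourier transforms $\chi_n\hat g^z$ and
$\tilde\chi_n\hat g^z$. For $n\ge3$ we split $\tilde g_n^z=\sum_p\tilde g^z_{n,p}$
according to the nearest node. Note that $\varphi(k-p)=1$ on the Fourier support of
$\tilde g^z_{n,p}$. For each node $p$ fix a nearest point $p^L\in\Lambda^*$.

On $\supp\tilde\chi_n$ the spectrum of $|\cE|$ lies in $[cM^{-n},CM^{-n}]$. Write
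$e^{-|s||\cE|}P_\pm$ as a Cauchy integral of the resolvent. The contour can be taken
of length $CM^{-n}$ and at distance $cM^{-n}$ from the spectrum and from the imaginary
axis. Differentiating the resolvent, we find $c_*>0$ such that
\begin{equation}\label{eq_symbol}
\|\partial_k^\mu\partial_s^q\hat g(k;s)\|\le CM^{n(|\mu|-q)}e^{-4c_*M^{-n}|s|}
\end{equation}
on $\supp\tilde\chi_n$, for $|\mu|\le d+2$ and $q\in\{0,1\}$, with $s\ne0$ if $q=1$.

Now fix $\gamma=c/L$ so that $\gamma\le c_*M^{-n_*}$. Then fix $T\ge2$, independently of
$L$, so that for all $n$, all $k\in\supp\tilde\chi_n$, all nodes and all choices of $a$,
\begin{equation}\label{eq_T}
\frac{2|a|}{T}\le v_0,\qquad\frac{2|a||k|_\cN}{T}\le c_*M^{-n},\qquad
\frac{2|a||p^L-p|}{T}\le\gamma .
\end{equation}

\begin{lemma}\label{lem_cov}
There is a constant $A$ such that the following holds for $z\in\Delta^J$ and
$0\le n\le n_*$.
\begin{enumerate}
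\item $\|g_n^z\|_n,\|\tilde g_n^z\|_n\le AM^n$, and the same is true of
$\tilde g^z_{n,p}$. Moreover $\|\hat g^z(k;\tau,\tau')\|\le Ae^{-\gamma|\tau-\tau'|}$ for
$k\in\Lambda^*$.
\item $g_n^z$ has determinant bound $(AM^{-nd})^{1/2}$.
\item For $n\ge3$, $u\in\Lambda$ and $s\in\R$, the kernel
$$
Y_{u,s}(x;\tau,\tau'):=\tilde g^z_{n,p}(x-u;\tau-s,\tau')
-e^{-ip^L\cdot u}\,\tilde g^z_{n,p}(x;\tau,\tau')
$$
satisfies $\|Y_{u,s}\|_n\le A(1+|u|+|s|)e^{\gamma|s|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Suppose that $\hat f(k;\tau,\tau')$ is smooth in $k\in\T^d$, is supported in
$\supp\tilde\chi_n$, and satisfies
$\|\partial_k^\mu\hat f\|\le M^{n|\mu|}\Theta(\tau-\tau')$ for $|\mu|\le d+2$. By
integration by parts, its Fourier coefficients on $\Z^d$ are at most
$CM^{-nd}(1+M^{-n}|x|)^{-d-2}\Theta$. The kernel on $\Lambda$ is their periodization.
Therefore
\begin{equation}\label{eq_fourier}
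\|f\|_n\le C\int_\R\Theta(s)(1+M^{-n}|s|)e^{\gamma|s|}\,ds .
\end{equation}

At most $N:=1+|\tau-\tau'|/T$ factors of $F^z$ differ from $1$. Since $e^{ip\cdot a}=1$
at the nodes, each factor has modulus at most $1+2|a||k|_\cN$. Its derivatives are
bounded by $C$. By the Leibniz rule and \eqref{eq_T},
\begin{equation}\label{eq_F}
|\partial_k^\mu F^z|\le CN^{|\mu|}(1+2|a||k|_\cN)^{N}
\le CM^{n|\mu|}e^{2c_*M^{-n}|\tau-\tau'|}
\end{equation}
on $\supp\tilde\chi_n$. Together with \eqref{eq_symbol} this gives the pointwise bound.
It also allows $\Theta(s)=Ce^{-2c_*M^{-n}|s|}$ in \eqref{eq_fourier}, which gives the
bounds on the norms.

(2): We use \cite[Theorem 1.3]{PS}. For vectors $u_i,u_j'$ of a Hilbert space and real
numbers $\tau_i,\tau'_j$ it gives
\begin{equation}\label{eq_PS}
\big|\det\big(1_{\tau_i>\tau_j'}\<u_i,u'_j\>\big)\big|\le\prod_i\|u_i\|\|u'_i\|,
\end{equation}
and the same with $\ge$ in place of $>$.

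Fix $k$ and a positive eigenvalue $e$ of $\cE(k)$. Put $f_j:=1+z_j(e^{ik\cdot a}-1)$ for
$1\le j\le J$ and $f_j:=1$ for the other integers $j$. Define $\lambda$ by
$e^{\lambda T}=1+2|a||k|_\cN$. Then $0\le\lambda\le e$ by \eqref{eq_T}, and
$\phi_j:=e^{-\lambda T}f_j$ has modulus at most $1$. Write $\tau=jT+r$ and
$\tau'=j'T+r'$ with $r,r'\in[0,T)$. For $\tau\ge\tau'$,
$$
e^{-e(\tau-\tau')}F^z(k;\tau,\tau')
=e^{-(e-\lambda)|\tau-\tau'|}\cdot e^{-\lambda r}e^{\lambda r'}\cdot
\phi_j\phi_{j-1}\cdots\phi_{j'+1}.
$$
The first factor is a positive definite kernel with unit diagonal, hence an inner
product of unit vectors. The second is a product of bounded functions of $\tau$ and of
$\tau'$. The third equals $\<y_j,y_{j'}\>$ for the unit vectors
$y_j=\overline{\phi_j}y_{j-1}+(1-|\phi_j|^2)^{1/2}o_j$. Here the $o_j$ are orthonormal,
and the recursion starts below all indices occurring in the determinant.

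Take the direct sum over $k$ and over the eigenvectors. For $\tau\ge\tau'$, the $P_+$
part of $g_n^z$ is then $\theta(\tau-\tau')$ times an inner product of vectors with
squared norms at most $CL^{-d}\sum_k\chi_n(k)$. By \eqref{eq_nstar} this is at most
$CM^{-nd}$. The $P_-$ part is treated in the same way with the order of times
reversed. Since $\theta(s)=\frac12(1_{s>0}+1_{s\ge0})$, $g_n^z$ is a sum of four kernels
to which \eqref{eq_PS} applies. Determinant bounds add under sums of kernels, by the
Laplace expansion and
$\sum_l\binom ml^2\delta^{2l}\delta'^{2(m-l)}\le(\delta+\delta')^{2m}$. This proves (2).

(3): Shifting one argument of a kernel by $(u,s)$ multiplies its norm by at most
$(1+M^{-n}(|u|+|s|))e^{\gamma|s|}$. If $|u|+|s|\ge M^n$, we apply (1) to the two terms
separately. Otherwise this factor is bounded. By telescoping it then suffices to show
$\|Y_{u,s}\|_n\le C$ for a unit step in space and for a step $|s|\le1$ in time.

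A unit step $u$ multiplies the Fourier transform by $e^{-ik\cdot u}-e^{-ip^L\cdot u}$.
On the support this function is $O(M^{-n})$ by \eqref{eq_nstar}, and its derivatives
are bounded. So $\Theta$ in the proof of (1) gains a factor $M^{-n}$.

For a step in time, the region $|\tau-\tau'|\le1$ contributes at most $C$ to
\eqref{eq_fourier}. Outside this region $\tau-\tau'$ and $\tau-s-\tau'$ have the same
sign. The change of $\hat g$ gains $M^{-n}$ by \eqref{eq_symbol} with $q=1$. The two
values of $F^z$ differ in at most one factor. That factor is $1+O(M^{-n})$ and has
bounded derivatives. So $\Theta$ again gains $M^{-n}$, and \eqref{eq_fourier} gives
$\|Y_{u,s}\|_n\le C$.
\end{proof}

\section{The multi-scale integration}\label{sec_RG}

\subsection{Integration with a prescribed two-point function}
With the constant $A$ of Lemma \ref{lem_cov}, set
$$
\delta_n:=(2AM^{-nd})^{1/2},\qquad D_n:=2AM^n,\qquad
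\kappa_n:=8D_n\delta_n^{-2}=8M^{n(d+1)}.
$$
We call a covariance $G$ \emph{regular} if $G=\sum_{n=0}^{n_*}G_n$, where $G_n$ has
determinant bound $\delta_n$ and $\|G_n\|_n\le D_n$.

There is a unique formal series $\Sigma[U,G]$ of two-point kernels such that
$$
\cW[U,G]:=\Eff_G\big(-UV(\psi)-\bar\psi\,\Sigma[U,G]\,\psi\big)
$$
has no quadratic part. Indeed, at order $U^r$ this condition expresses the $r$-th
coefficient of $\Sigma$ through the lower ones. Each coefficient of $\Sigma$ and of
$\cW$ is a polynomial in $G$. By (G3), the two-point function of this action is $G$
itself.

\begin{lemma}\label{lem_RG}
There are positive constants $U_2,A_1$ such that, for every regular $G$, the series
$\Sigma[U,G]$ and the kernels $W_m$ of $\cW[U,G]$ converge for $|U|\le U_2$. The
convergence is uniform in $G$, and
$$
\|\Sigma[U,G]\|_0\le A_1|U|,\qquad\|W_m\|_{n_*}\le C_mL^{dm-d-1}\quad(m\ge2).
$$
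\end{lemma}

\begin{proof}
Let $\cV^0:=-UV(\psi)-\bar\psi\Sigma[U,G]\psi$ and $\cV^{n+1}:=\Eff_{G_n}(\cV^n)$. By (G1),
$\cV^{n_*+1}=\cW$. Write $\cV^n=\cQ^n+\cP^n$, where $\cQ^n=\bar\psi Q^n\psi$ is the
quadratic part. For $0\le n\le n_*$ define the power series
\begin{gather*}
u_n:=\kappa_n\|\cQ^n\|_{3\delta_n,n}=72D_n\|Q^n\|_n,\qquad
y_n:=\kappa_n\|\cP^n\|_{3\delta_n,n},\\
q_n:=\kappa_n\|\cV^{n+1}-\cQ^n\|_{\delta_n,n}.
\end{gather*}
Put $\Xi(x):=\sum_{N\ge2}x^N$. The linear part of $\Eff_{G_n}$ leaves $\cQ^n$ unchanged.
Hence Lemma \ref{lem_tree} gives
\begin{equation}\label{eq_q}
q_n\preceq y_n+\Xi(u_n+y_n).
\end{equation}
Every term of $\cP^{n+1}$ has degree at least $4$, and
$3\delta_{n+1}=3M^{-d/2}\delta_n<\delta_n$. Since $d\ge2$ and $M=400$,
\begin{equation}\label{eq_y}
y_{n+1}\preceq M^{d+1}(3M^{-d/2})^4q_n=81M^{1-d}q_n\preceq\tfrac14q_n .
\end{equation}

The quadratic parts are estimated from the last scale backwards. Since
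$Q^{n_*+1}=0$, we have $Q^n=-\sum_{j\ge n}(Q^{j+1}-Q^j)$. By \eqref{eq_weights},
$$
D_n\|Q^{j+1}-Q^j\|_n\preceq D_j\|Q^{j+1}-Q^j\|_j\preceq q_j/8 .
$$
Therefore
\begin{equation}\label{eq_u}
u_n\preceq9\sum_{j=n}^{n_*}q_j .
\end{equation}

Set $\mathsf q:=\sum_n2^nq_n$, $\mathsf y:=\sum_n2^ny_n$ and
$\mathsf x:=\sum_n2^n(u_n+y_n)$. Then \eqref{eq_q}, \eqref{eq_y} and \eqref{eq_u} yield
$$
\mathsf q\preceq\mathsf y+\Xi(\mathsf x),\qquad
\mathsf y\preceq y_0+\tfrac12\mathsf q,\qquad
\mathsf x\preceq\mathsf y+18\,\mathsf q .
$$
All coefficients are finite, so $\mathsf q\preceq2y_0+2\Xi(\mathsf x)$ and
$\mathsf x\preceq38y_0+37\Xi(\mathsf x)$. Moreover $y_0\preceq CU$. By induction on the
order, $\mathsf x$ is majorized by the solution of $x=38CU+37\Xi(x)$ which vanishes at
$U=0$. By the implicit function theorem, that solution is analytic on a disc which
depends only on $C$. On a smaller disc, $\mathsf x$ and $\mathsf q$ evaluated at $|U|$
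are at most $C|U|$. The bound on $u_0$ is the first claim. The second follows from
$$
\|W_m\|_{n_*}\preceq q_{n_*}\kappa_{n_*}^{-1}\delta_{n_*}^{-2m}
\preceq C_mq_{n_*}M^{n_*(dm-d-1)}
$$
and \eqref{eq_nstar}.
\end{proof}

\subsection{The Dyson series with time-dependent counterterms}
Let $\Sigma$ be a two-point kernel which is invariant under spatial translations. For a
node $p$ and $z\in\Delta^J$ define its local part by
\begin{equation}\label{eq_local}
m_p^z[\Sigma](\tau):=\int_\R\hat\Sigma(p^L;\tau,\tau')
\exp\Big(-i(p^L-p)\cdot a\sum_{j=1}^Jz_j\epsilon_j(\tau,\tau')\Big)d\tau' .
\end{equation}
The exponential factor compensates for the fact that $p^L$ is not exactly a node. It
will make the counterterm covariant. By \eqref{eq_T}, it differs from $1$ by at most
$CL^{-1}(1+|\tau-\tau'|)e^{\gamma|\tau-\tau'|}$. Hence
\begin{equation}\label{eq_local2}
\Big\|m_p^z[\Sigma](\tau)-\int_\R\hat\Sigma(p^L;\tau,\tau')\,d\tau'\Big\|
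\le\frac CL\|\Sigma\|_0 .
\end{equation}
Given constant matrices $\nu_p$ $(p\in\cN)$, define $\cR\Sigma$ by
\begin{equation}\label{eq_R}
\widehat{\cR\Sigma}(k;\tau,\tau'):=\hat\Sigma(k;\tau,\tau')
-\delta(\tau-\tau')\sum_{p\in\cN}\varphi(k-p)\big(m_p^z[\Sigma](\tau)-\nu_p\big).
\end{equation}

\begin{lemma}\label{lem_dyson}
There is a constant $\varepsilon_0>0$ such that the following holds if
$$
\varepsilon:=\|\Sigma\|_0+L\max_p\|\nu_p\|\le\varepsilon_0 .
$$
The series $G:=\sum_{j\ge0}g^z((\cR\Sigma)g^z)^j$ converges, uniformly in $z$, $\Sigma$
and $\nu_p$, to a regular covariance. Moreover
$\|\hat G(k;\tau,\tau')\|\le Ce^{-\gamma|\tau-\tau'|}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq_key}
\|(\cR\Sigma)\tilde g_n^z\|_n\le C\varepsilon\qquad(0\le n\le n_*).
\end{equation}
For $n\le2$ this follows from $\|\cR\Sigma\|_0\le C\varepsilon$ and Lemma \ref{lem_cov} (1).
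For $n\ge3$ and a node $p$ we have
\begin{align*}
&((\cR\Sigma)\tilde g^z_{n,p})(x;\tau,\tau')
=\sum_{u\in\Lambda}\int_\R\Sigma(u;\tau,\tau-s)\,Y_{u,s}(x;\tau,\tau')\,ds\\
&\qquad+\Big(\int_\R\hat\Sigma(p^L;\tau,\tau'')\,d\tau''-m_p^z[\Sigma](\tau)+\nu_p\Big)
\tilde g^z_{n,p}(x;\tau,\tau').
\end{align*}
The first term has norm at most $A\|\Sigma\|_0$, by Lemma \ref{lem_cov} (3). By
\eqref{eq_local2} the bracket is at most $C\varepsilon/L$. So the second term has norm
at most $C\varepsilon M^n/L\le C\varepsilon$. This proves \eqref{eq_key}.

For small $\varepsilon_0$, the kernel $\Gamma_n:=\sum_{j\ge1}((\cR\Sigma)\tilde g_n^z)^j$
has $\|\Gamma_n\|_n\le1$. All kernels here conserve spatial momentum, and
$\chi_n\tilde\chi_n=\chi_n$. Thus $G=\sum_nG_n$ with $G_n:=g_n^z+g_n^z\Gamma_n$, and
$\|G_n\|_n\le D_n$. Each function $G_n(\cdot,\eta)$ is an integral of the functions
$g_n^z(\cdot,\eta')$ against a measure of total variation at most $2$. By
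multilinearity of the determinant in its columns and Lemma \ref{lem_cov} (2), $G_n$ has
determinant bound $\delta_n$. The bound on $\hat G$ follows from the pointwise bound in
Lemma \ref{lem_cov} (1), from $\|\Gamma_n\|_n\le1$ and from $\sum_n\chi_n=1$.
\end{proof}

\section{Completion of the proofs}\label{sec_end}

\subsection{The holomorphic family}
In this subsection and the next we assume (i), (ii) and (iii). We call a two-point
kernel \emph{symmetric} if it is invariant under translations in $\Lambda\times\R$ and
under $\sigma$, and if
\begin{equation}\label{eq_chiral}
\Sigma(x\alpha\tau,y\beta\tau')=-s_\alpha s_\beta\,\Sigma(x\alpha(-\tau),y\beta(-\tau')).
\end{equation}
The free covariance $g$ is symmetric, since conjugation by the signs $s_\alpha$ exchanges
$P_+$ and $P_-$. If $\Sigma$ is symmetric, so is $g(\Sigma g)^j$.

If $G$ is symmetric, so is $\Sigma[U,G]$. To see this, note that $V(\psi)$ and $d\mu_G$
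are invariant under translations, under $\sigma$, and under the substitution
$\psi_{x\alpha\tau}\mapsto is_\alpha\psi_{x\alpha(-\tau)}$,
$\bar\psi_{x\alpha\tau}\mapsto is_\alpha\bar\psi_{x\alpha(-\tau)}$. Then use the
uniqueness of $\Sigma[U,G]$.

\begin{lemma}\label{lem_symm}
If $\Sigma$ is symmetric, then $m_p^0[\Sigma]$ is constant in time and
$\|m_p^0[\Sigma]\|\le C\|\Sigma\|_0/L$.
\end{lemma}
\begin{proof}
Let $X(k):=\int\hat\Sigma(k;\tau,\tau')\,d\tau'$, so that $m_p^0[\Sigma]=X(p^L)$. By
\eqref{eq_chiral}, $X_{\alpha\beta}=0$ if $s_\alpha=s_\beta$. Invariance under $\sigma$
gives $X_{\alpha\beta}(k)=e^{-ik\cdot(b_\alpha-b_\beta)}X_{\alpha\beta}(R^tk)$. On
$\Lambda^*$, both the supremum and the Lipschitz constant of $X$ are at most
$\|\Sigma\|_0$. The points $p^L$ and $R^tp^L$ are within $C/L$ of $p$. Therefore
$$
|1-e^{-ip\cdot(b_\alpha-b_\beta)}|\,|X_{\alpha\beta}(p^L)|\le C\|\Sigma\|_0/L .
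$$
For $s_\alpha\ne s_\beta$ the first factor is non-zero by (iii).
\end{proof}

We now iterate the two constructions of Section \ref{sec_RG}. Put $\Sigma^{(0)}:=0$.
Given $\Sigma^{(l)}(U,z)$, let $G^{(l)}(U,z)$ be the covariance of Lemma \ref{lem_dyson} for
\begin{equation}\label{eq_nu}
\Sigma=\Sigma^{(l)}(U,z),\qquad\nu_p=m_p^0[\Sigma^{(l)}(U,0)],
\end{equation}
and set $\Sigma^{(l+1)}(U,z):=\Sigma[U,G^{(l)}(U,z)]$.

\begin{lemma}\label{lem_family}
There is a constant $U_1>0$ such that this iteration is defined for all $l$, all complex
$|U|<U_1$ and all $z\in\Delta^J$. It has the following properties.
\begin{enumerate}
\item $\Sigma^{(l)}$ and $G^{(l)}$ are holomorphic in $(U,z)$, and
$\|\Sigma^{(l)}\|_0\le A_1|U|$.
\item $\Sigma^{(l)}$ and $G^{(l)}$ are covariant.
\item At $z=0$, the Schwinger functions of
\begin{equation}\label{eq_pair}
\big(G^{(l)},\ -UV(\psi)-\bar\psi\Sigma^{(l+1)}\psi\big)
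\end{equation}
agree with those of $(g,-UV(\psi))$ up to and including order $U^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): We argue by induction, and include in the hypothesis that $\Sigma^{(l)}$ is invariant
under spatial translations and is symmetric at $z=0$. By Lemma \ref{lem_symm} we have
$\varepsilon\le CA_1|U|$ in Lemma \ref{lem_dyson}. Choose $U_1\le U_2$ with
$CA_1U_1\le\varepsilon_0$. Then Lemmas \ref{lem_dyson} and \ref{lem_RG} apply and
reproduce the bound. All series involved converge uniformly and have holomorphic terms.
At $z=0$ the counterterm in \eqref{eq_R} vanishes by \eqref{eq_nu}, so
\begin{equation}\label{eq_z0}
G^{(l)}(U,0)=\sum_{j\ge0}g\big(\Sigma^{(l)}(U,0)\,g\big)^j .
\end{equation}
Hence $G^{(l)}(U,0)$ and $\Sigma^{(l+1)}(U,0)$ are symmetric.

(2): Suppose that $\Sigma^{(l)}$ is covariant. Changing $z_j$ from $0$ to $1$ multiplies
$\hat\Sigma^{(l)}(p^L;\tau,\tau')$ by
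$e^{i\epsilon_jp^L\cdot a}=e^{i\epsilon_j(p^L-p)\cdot a}$. This is cancelled by the change
of the exponential in \eqref{eq_local}. So the counterterm in \eqref{eq_R} is the same
at $z_j=0$ and at $z_j=1$. It is instantaneous and invariant under spatial translations,
hence invariant under $\vartheta_j$. Thus $\cR\Sigma^{(l)}$ is covariant.

The map $\vartheta_j$ preserves the integration over $I$ and the kernel of $V(\psi)$. By
a change of variables, every graph built from these vertices and covariant lines is
covariant. This applies to $G^{(l)}$ and to $\Sigma^{(l+1)}$.

(3): We have $\Sigma^{(1)}-\Sigma^{(0)}=O(U)$. Since $\Sigma[U,G]$ has an explicit factor
$U$, induction gives $\Sigma^{(l+1)}-\Sigma^{(l)}=O(U^{l+1})$. By \eqref{eq_z0} and (G2),
the pair \eqref{eq_pair} has the same Schwinger functions as
$(g,-UV(\psi)-\bar\psi(\Sigma^{(l+1)}-\Sigma^{(l)})\psi)$.
\end{proof}

\subsection{Decay in time and the spectrum}
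A \emph{mode operator} is an operator $\sum_\alpha\phi_\alpha\hat c^*_{k\alpha}$ with a
unit vector $\phi\in\C^\cB$, or the adjoint of such an operator. We assign them the
momenta $k$ and $-k$, respectively. Let $B$ be $\sA$ applied to a product of $m$ mode
operators of total momentum $K$. Then $\|B\|\le1$, and $B\Omega$ has momentum $K$.
Operators of this kind span all operators on the Fock space. Hence the vectors $B\Omega$
with given $K$ span the subspace of momentum $K$. Set
\begin{align*}
f_B(U,t)&:=\<\Omega,B^*e^{-t(H-E)}B\Omega\>,\\
f_B^{\rm c}(U,t)&:=f_B(U,t)-\<\Omega,B^*\Omega\>\<\Omega,B\Omega\>.
\end{align*}
At this stage these functions are defined only for $U$ in an $L$-dependent
neighborhood of $0$.

\begin{lemma}\label{lem_decay}
For $t>0$, the Taylor series of $f_B$ and $f_B^{\rm c}$ converge for $|U|<U_1$. Their sums
satisfy
\begin{align}
&|f_B(U,t)|\le C_m,\qquad|f_B^{\rm c}(U,t)|\le C_me^{-\gamma t},\label{eq_d1}\\
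&|f_B(U,JT)|\le C_m\big(1+\tfrac12|e^{iK\cdot a}-1|\big)^{-J}\label{eq_d2}
\end{align}
for all $J\ge1$ and $a\in\{a_1,\dots,a_d\}$.
\end{lemma}

\begin{proof}
Let $\Phi^{(l)}(U,z)$ be the Schwinger function of the pair \eqref{eq_pair} with the
fields of $B^*$ at time $t$ and those of $B$ at time $0$. We bound the truncated
functions in (G3), with arguments in momentum space.

The truncated two-point function is $\hat G^{(l)}$, which is at most
$Ce^{-\gamma|\tau-\tau'|}$. Consider a truncated function with $2r\ge4$ arguments. The
normalization of the modes gives a factor $L^{-dr}$, and the sum over the pinned site of
$W_r$ gives $L^d$. On $2r-1$ legs we use the pointwise bound on $\hat G^{(l)}$. We
integrate the pinned time of $W_r$ against the remaining leg, at the cost
$\sum_nD_n\le CL$. The exponential weights on the legs and in $\|W_r\|_{n_*}$ together
dominate $e^{\gamma t'}$, where $t'$ is the largest difference of two external times.
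By Lemma \ref{lem_RG}, the truncated function is at most
$$
C_rL^{-dr+d+1}\|W_r\|_{n_*}e^{-\gamma t'}\le C_re^{-\gamma t'} .
$$

Consequently $\Phi^{(l)}$ is holomorphic and $|\Phi^{(l)}|\le C_m$, uniformly in $l$,
$J$, $t$ and $L$. Subtracting the product of the Schwinger functions of $B^*$ and $B$
leaves only those partitions in which some block contains both times. Their sum is at
most $C_me^{-\gamma t}$.

Now take $t=JT$. Every shear $\vartheta_j$ translates the fields of $B^*$ by $a$ and
fixes those of $B$. By covariance,
$$
\Phi^{(l)}|_{z_j=1}=e^{iK\cdot a}\,\Phi^{(l)}|_{z_j=0}\qquad(1\le j\le J).
$$
Lemma \ref{lem_schwarz} shows that $\Phi^{(l)}(U,0)$ obeys the bound in \eqref{eq_d2}.

The functions $\Phi^{(l)}(\cdot,0)$ are uniformly bounded on $|U|<U_1$. By Lemma
\ref{lem_series} and Lemma \ref{lem_family} (3), each of their Taylor coefficients equals
that of $f_B$ once $l$ is large. Therefore the Taylor series of $f_B$ converges on this
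disc, and its sum is $\lim_l\Phi^{(l)}(U,0)$. The same argument applies to
$f_B^{\rm c}$, and all the bounds pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\mathcal I$ be the largest open subinterval of $(-U_1,U_1)$ which contains $0$ and on
which the lowest eigenvalue of $H$ is simple. On $\mathcal I$ the functions $f_B$ and
$f_B^{\rm c}$ are real analytic in $U$. So they coincide there with the sums in Lemma
\ref{lem_decay}.

For $U\in\mathcal I$, the function $f_B^{\rm c}$ is the Laplace transform of the spectral
measure of $H-E$ in the component of $B\Omega$ orthogonal to $\Omega$. By \eqref{eq_d1},
this positive measure is supported in $[\gamma,\infty)$. These components span
$\Omega^\perp$, so the two lowest eigenvalues of $H$ differ by at least $\gamma$. The
eigenvalues are continuous in $U$, so the same is true at the endpoints of $\mathcal I$.
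Hence $\mathcal I=(-U_1,U_1)$. This proves (1), and also $\omega_L(K)\ge\gamma=c/L$.

In the same way, \eqref{eq_d2} with $J\to\infty$ bounds the spectral support of every
vector of momentum $K$. With \eqref{eq_basis} we obtain
$$
\omega_L(K)\ge\frac1T\max_j\log\big(1+\tfrac12|e^{iK\cdot a_j}-1|\big)\ge c\dist(K,\cZ).
$$
The average of the two inequalities is the lower bound in (2).

For the upper bound, write the point of $\cZ$ nearest to $K$ as a sum $p_1+\dots+p_m$ of
nodes, with $1\le m\le|\cZ|$. We claim that there are distinct
$k_1,\dots,k_m\in\Lambda^*$ with sum $K$ and
$$
|k_j-p_j|\le\dist(K,\cZ)+C/L .
$$
For $m=1$ take $k_1=K$. Otherwise choose distinct $k_1,\dots,k_{m-2}$ within $C/L$ of
their nodes. Put $k_{m-1}=p_{m-1}^L+2\pi re_1/L$, and let the sum determine $k_m$.
Distinctness excludes at most $2m-2$ residues $r$ modulo $L$. So some $0\le r<2m$ is
allowed when $L\ge L_0$.

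Each $\cE(k_j)$ has a positive eigenvalue $\lambda_j\le C|k_j-p_j|$, by (i) and (ii).
Let $B$ be the product of the creation operators of corresponding eigenvectors, and let
$\lambda:=\sum_j\lambda_j$. Then $f_B(0,1/\lambda)=e^{-1}$. By \eqref{eq_d1} and Cauchy's
estimate, $f_B(U,1/\lambda)\ge e^{-2}$ for real $|U|\le U_0$, if the constant $U_0$ is
small enough. Since $H$ conserves the particle number, $B\Omega\perp\Omega$. Hence
$f_B(U,1/\lambda)\le e^{-\omega_L(K)/\lambda}$, and $\omega_L(K)\le2\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_cone}]
Let $B$ be a local operator. By Theorem \ref{thm_main}, the joint spectral measure of
energy and momentum in $B\Omega$ is supported in the stated closed set, for every $L$.
Its Fourier transform is the expectation of $B^*$ times a space-time translate of $B$.
The finite-volume dynamics converge in norm on local operators, locally uniformly in
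time (\cite{NSY}). So along the given sequence the Fourier transforms converge to that
of the corresponding measure in the GNS representation. By L\'evy's continuity theorem
the measures converge weakly, and the limit is supported in the same set. Local
operators generate a dense subspace of the GNS space.
\end{proof}

\subsection{Models without symmetry}
\begin{proof}[Proof of Theorem \ref{thm_tuned}]
We run the same iteration with $\nu_p=0$ in \eqref{eq_nu}. Lemma \ref{lem_symm} is then
not needed, and the proofs of Lemma \ref{lem_family} (1) and (2) apply. At $z=0$ the
iterates are translation invariant, and \eqref{eq_z0} holds with $\cR\Sigma^{(l)}$ in
place of $\Sigma^{(l)}$. The Taylor coefficients of $\Sigma^{(l)}(U,0)$ stabilize, and
its norm is at most $A_1|U|$. Hence
$$
\mu_p(U,L):=\lim_{l\to\infty}m_p^0[\Sigma^{(l)}(U,0)]
$$
exists, is analytic for $|U|<U_1$, and has norm at most $A_1|U|$.

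For real $U$, consider the antilinear, order-reversing involution which exchanges
$\psi_{x\alpha\tau}$ and $\bar\psi_{x\alpha(-\tau)}$. It preserves $UV(\psi)$. It preserves
a translation invariant covariance, or quadratic action, exactly when the Fourier
transform at each $(k;s)$ is hermitian. This holds for $g$. By induction it holds for
all iterates at $z=0$. So $\mu_p(U,L)$ is hermitian.

By (G2), the Schwinger functions of \eqref{eq_pair} at $z=0$ now agree up to order $U^l$
with those of $(g,-UV(\psi)-\bar\psi\Pi\psi)$, where
$\hat\Pi(k;s)=\delta(s)\sum_p\varphi(k-p)\mu_p(U,L)$. The proof of Lemma \ref{lem_series}
identifies these with the Taylor series for the Hamiltonian of Theorem \ref{thm_tuned}.
The ordering of its quadratic term affects only an additive constant. Thus Lemma
\ref{lem_decay} holds for this Hamiltonian.

The proof of Theorem \ref{thm_main} can now be repeated. It used (ii) once more, to find
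a positive eigenvalue of $\cE(k)$, and this also follows from (i). Indeed, the
differential of $\cE$ at a node is an odd function on the unit sphere with invertible
hermitian values. The sphere is connected, so these values have equally many positive
and negative eigenvalues. The same is true of $\cE(k)$ near the node, and hence on the
connected set $\T^d\setminus\cN$.
\end{proof}

\appendix
\section{The single-scale estimate}\label{app_tree}
Write $\Eff_G=\sum_{N\ge1}\Eff_G^{(N)}$, where $\Eff_G^{(N)}$ is homogeneous of degree $N$
in the action. The following estimate is standard. We derive it for our norms.

\begin{lemma}\label{lem_tree}
If $G$ has determinant bound $\delta$ and $\|G\|_n\le D$, then
$$
\|\Eff_G^{(N)}(\cV)\|_{\delta,n}\preceq(8D\delta^{-2})^{N-1}\|\cV\|_{3\delta,n}^N
\qquad(N\ge1).
$$
\end{lemma}

\begin{proof}
The term $\Eff^{(N)}_G(\cV)$ is $1/N!$ times the truncated expectation of $N$ copies of
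$\cV(\psi+\psi')$. For $N=1$, each field is either external or lies in a determinant, and
we get the bound $\|\cV\|_{2\delta,n}$.

For $N\ge2$ we use the tree formula (\cite{Le}, \cite[Theorem 3]{SW}). It writes the
truncated expectation of $N$ monomials as a signed sum over the trees on $\{1,\dots,N\}$
and over the choices of fields at the ends of the tree lines. Each term is the product
of the covariances on the tree lines, times an average, with respect to a probability
measure, of determinants $\det(\<u_i,u_j'\>G(\xi_i,\eta_j))$ of the remaining fields.
The $u_i,u'_j$ are unit vectors. This is an algebraic identity, valid for each fixed
value of the arguments of the kernels.

The weight $w_n$ of the external arguments is at most the product of the weights of the
vertices and of the tree lines. Replace each vertex and each tree line by a majorant,
and each determinant by its bound. This produces a majorant of the resulting kernel.
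Integrating it along the tree gives $D^{N-1}$ times the norms of the vertices.

At a vertex with $2m$ fields and $e$ tree lines, the tree fields can be chosen in at most
$e!\binom{2m}{e}$ ways. Every other field is external or in the determinant, and has
weight $\delta$ in both cases. We have
$$
e!\binom{2m}{e}(2\delta)^{2m-e}\le e!\,\delta^{-e}(3\delta)^{2m}.
$$
The degrees $e_1,\dots,e_N$ of a tree add up to $2N-2$, and there are
$(N-2)!/\prod_i(e_i-1)!$ trees with given degrees. The claim follows from
$$
\frac1{N!}\sum_{\rm trees}\prod_ie_i!
\le\sum_{e_1+\dots+e_N=2N-2}\ \prod_ie_i=\binom{3N-3}{N-2}\le8^{N-1}.
$$
\end{proof}

\section{A consequence of the Schwarz lemma}\label{app_schwarz}
\begin{lemma}\label{lem_schwarz}
Let $\Phi$ be bounded and holomorphic on $\Delta^J$, and let $|\zeta|=1$. Suppose that
$\Phi|_{z_j=1}=\zeta\,\Phi|_{z_j=0}$ for every $j$ and all values of the other variables.
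Then
$$
|\Phi(0)|\le\big(1+\tfrac12|\zeta-1|\big)^{-J}\sup_{\Delta^J}|\Phi| .
$$
\end{lemma}

\begin{proof}
First let $J=1$ and $\sup|\Phi|<1$. Put $b:=|\Phi(0)|$ and $\eta:=|\zeta-1|$. The
Schwarz--Pick inequality on the disc of radius $2$, applied to the points $0$ and $1$,
gives
$$
2b\eta\le|1-b^2\zeta|\le1-b^2+b\eta .
$$
Thus $b\eta\le2(1-b)$, which means $b\le(1+\eta/2)^{-1}$. By scaling, the lemma holds for
$J=1$.

In general, let $S_j$ be the supremum of $|\Phi|$ on the set $z_1=\dots=z_j=0$. The case
$J=1$, applied in the variable $z_j$, gives $S_j\le(1+\eta/2)^{-1}S_{j-1}$.
\end{proof}

\section*{List of notations}
\begin{center}\small
\begin{tabular}{l|l|l}
Notation & Description & Reference\\ \hline
$\cN$, $\cZ$ & nodes and the group they generate & Subsection \ref{subsec_ham}\\
$\omega_L(K)$ & least excitation energy at momentum $K$ & Subsection \ref{subsec_results}\\
$\|\cdot\|_n$, $\|\cdot\|_{\rho,n}$ & norms of kernels and of actions & Subsection \ref{subsec_kernels}\\
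$\gamma$, $T$ & decay rate, spacing of the shears & Subsection \ref{subsec_cov}\\
$g^z$, $\vartheta_j$ & sheared covariance, lattice shear & Subsection \ref{subsec_cov}\\
$n_*$, $p^L$ & last scale, grid point nearest to $p$ & Subsection \ref{subsec_cov}\\
$\Sigma[U,G]$ & self-energy at given two-point function & Section \ref{sec_RG}\\
$m_p^z$, $\cR$ & local part and its subtraction & \eqref{eq_local}, \eqref{eq_R}
\end{tabular}
\end{center}

\end{document}
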